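\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{mydef}{Definition}[section]
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{rmk}[mydef]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{que}{Question}
\newtheorem*{normk}{Remark}

\begin{document}

\title{Chain lemmas for division algebras of degree eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16K20 (primary), 16W10, 11E04 (secondary)}
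\keywords{chain lemma, common slot, square-central element, triquadratic splitting field, totally decomposable involution}

\begin{abstract}
We prove chain lemmas for division algebras of degree $8$ and exponent $2$ over an arbitrary field of characteristic different from $2$. The first half of the paper concerns subfields. Any two square-central elements are joined by a commuting chain of length $3$, and this bound is sharp. Any two triquadratic maximal subfields are joined by at most $16$ steps, each of which changes one generator. The second half concerns tensor factors. Any two decompositions of an orthogonal or symplectic involution into three quaternion factors are joined by at most $13$ steps, each of which keeps one factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first chain lemma was proved by E.~Witt in 1937 (see \cite{Witt}): one can pass between two diagonalizations of a quadratic form by changing two entries at a time. Later examples are the common slot theorem for quaternion algebras (cf.\ \cite[Chapter III]{Lam}), the chain equivalence of Pfister forms due to R.~Elman and T.~Y.~Lam \cite{EL}, and M.~Rost's chain lemma for algebras of degree $3$ \cite{Rost}. Each of these results says that all presentations of an object arise from a single one by elementary steps. To check that a quantity is independent of the presentation, it is then enough to examine one step.

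In degree $4$ the theory is due to A.~S.~Sivatski and to A.~Chapman and U.~Vishne. Sivatski \cite{Siv} connected any two decompositions of a biquaternion algebra. Chapman and Vishne \cite{CV} worked inside the algebra with \emph{square-central} elements, that is, noncentral elements whose square is central. They connected any two biquadratic maximal subfields, and also any two systems of standard generators of a biquaternion algebra. For division algebras of exponent $2$ and higher degree, D.~Barry and Chapman \cite{BC} proved chain lemmas for square-central elements and for tensor products of quaternion algebras. They assume that the base field is a $2$-field (all its finite extensions have $2$-power degree) of cohomological $2$-dimension at most $2$.

\begin{rmk}
The restriction on odd degree extensions matters already in degree $8$. If $x$ and $y$ are square-central, then $xy+yx$ commutes with both of them. In degree $4$ this element typically generates a quadratic field, which links $x$ to $y$. In degree $8$ it typically generates a quartic field, and one needs a root of the resolvent cubic to obtain a quadratic subfield. Proposition \ref{sharp} shows that such a root need not exist.
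\end{rmk}

On the other hand, the objects to be connected exist in degree $8$ over any field. L.~Rowen \cite{Rowen} proved that every division algebra of degree $8$ and exponent $2$ contains a triquadratic maximal subfield, although by \cite{ART} it need not be a tensor product of quaternion algebras. The involutions of degree $8$ which decompose into quaternion factors are characterized in \cite[(42.11)]{KMRT} and \cite{GPT}. The corresponding uniqueness problem, which to our knowledge has remained open, is the following.

\begin{que}
Do chain lemmas hold for division algebras of degree $8$ and exponent $2$, without any assumption on the extensions or the cohomological dimension of the base field?
\end{que}

We give a positive answer for square-central elements, for triquadratic subfields, and for decompositions of an involution. Throughout, $F$ is a field of characteristic different from $2$, and $D$ is a central division $F$-algebra of degree $8$ and exponent $2$.

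The paper is arranged as follows. In \S\ref{review} we collect the facts on involutions that we need. In \S\ref{comm} we study subfields, and we begin with the quadratic ones.

\begin{thma}[Theorem \ref{elements}, Proposition \ref{sharp}]
For any square-central elements $x,x'\in D$ there are square-central elements $u,u'\in D$ such that
\[
xu=ux,\qquad uu'=u'u,\qquad u'x'=x'u'.
\]
If $F$ is Hilbertian, then for every $x$ there is an $x'$ for which no shorter chain exists.
\end{thma}

The use of a symplectic involution to bring degrees down from $8$ to $4$ is Rowen's idea (see also \cite{BGT1}), and the use of $xy+yx$ is the standard device of \cite{CV} and \cite{BC}. Our additional step is to choose a symplectic involution $\sigma$ which fixes $x'$, and to compare $x$ first with $\sigma(x)$. This avoids the resolvent cubic. The argument also works in the centralizer of a quadratic subfield, and this gives a uniqueness statement to accompany Rowen's existence theorem.

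\begin{thmb}[Theorem \ref{fields}]
For any triquadratic subfields $L,L'$ of $D$ there are triquadratic subfields $L=L_0,L_1,\dots,L_m=L'$ of $D$ such that $m\leq16$ and
\[
[L_{r-1}\cap L_r:F]=4\qquad(1\leq r\leq m).
\]
\end{thmb}

In terms of splitting fields, Theorem B is a common slot theorem which applies to indecomposable algebras as well (Corollary \ref{splitting}).

In \S\ref{noncomm} we fix an $F$-linear involution $\sigma$ on $D$. A \emph{decomposition} of $(D,\sigma)$ is a set of three $\sigma$-stable quaternion subalgebras which centralize each other.

\begin{thmc}[Theorem \ref{decomp}]
Any two decompositions of $(D,\sigma)$ are joined by a sequence of decompositions in which consecutive terms have a common member. At most $13$ steps are needed if $\sigma$ is symplectic, and at most $9$ if $\sigma$ is orthogonal.
\end{thmc}

\begin{normk}
We do not claim that the bounds in Theorems B and C are optimal. We also make no claim about degree $16$ and higher, about characteristic $2$, or about two decompositions of $D$ which are not stable under a common involution.
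\end{normk}

\section{Review: Algebras with involution}\label{review}

This section fixes the notation and recalls some standard results. Our reference is \cite{KMRT}. The Skolem--Noether theorem and the double centralizer theorem will be used without comment.

Let $A$ be a central division $F$-algebra. We write $F[S]$ for the subalgebra generated by a subset $S$, and $C_A(S)$ for its centralizer. Two subalgebras \emph{commute} if they centralize each other. All subfields contain $F$, and all quaternion subalgebras have center $F$. The \emph{degree} of an element $s$ is $[F(s):F]$.

\begin{mydef}
An element $x\in A$ is \emph{square-central} if $x\notin F$ and $x^2\in F$. A subfield generated by square-central elements is \emph{biquadratic} if it has degree $4$ over $F$, and \emph{triquadratic} if it has degree $8$.
\end{mydef}

A square-central element has reduced trace $0$. An element of degree $2$ is the sum of a scalar and a square-central element, which we call its \emph{pure part}. Two anticommuting square-central elements generate a quaternion subalgebra.

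All involutions are $F$-linear. For an involution $\sigma$ on $A$ and a $\sigma$-stable subalgebra $B$, we denote by $\Sym(B)$ and $\Skew(B)$ the spaces of symmetric and skew-symmetric elements of $B$. We put $\Int(u)(a)=uau^{-1}$.

\begin{pro}[{cf.\ \cite[(2.6), (2.7), (2.9), (2.21), (2.23)]{KMRT}}]\label{basic}
Let $\sigma$ be an involution on $A$ and let $n=\deg A$.
\begin{enumerate}
\item If $u\neq0$ is symmetric (resp.\ skew), then $\Int(u)\circ\sigma$ is an involution of the same type as $\sigma$ (resp.\ of the other type).
\item If $\sigma$ is symplectic, then $\dim_F\Sym(A)=n(n-1)/2$, and every symmetric element has degree at most $n/2$.
\item Suppose that $n=2$. If $\sigma$ is symplectic, then all pure quaternions are skew. If $\sigma$ is orthogonal, then the skew elements form a line and the symmetric pure quaternions form a plane.
\item A tensor product of two involutions is symplectic if and only if exactly one of the factors is symplectic.
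\end{enumerate}
\end{pro}

\begin{mythm}[{cf.\ \cite[(3.1), (4.14)]{KMRT}}]\label{extend}
Suppose that $A$ has exponent $2$, and let $E\subseteq A$ be a subfield such that $\deg A/[E:F]$ is even. Then every $F$-automorphism of $E$ of order at most $2$ extends to a symplectic involution on $A$.
\end{mythm}

Now let $B$ be a central division $F$-algebra of degree $4$ with a symplectic involution, and put
\begin{equation}\label{V}
V:=\{v\in\Sym(B)\mid \Trd(v)=0\}.
\end{equation}
By Proposition \ref{basic}(2), we have $\Sym(B)=F\oplus V$ and $\dim V=5$, and $v\mapsto v^2$ is an anisotropic quadratic form on $V$. Two vectors are orthogonal for this form exactly when they anticommute.

\begin{lem}\label{five}
With this notation, the following hold.
\begin{enumerate}
\item If $0\neq v\in V$, then the symmetric elements of $B$ which commute with $v$ are those of $F+Fv$.
\item If $k\in B$ is skew and square-central, then $V=V^+\oplus V^-$, where $k$ commutes with $V^+$ and anticommutes with $V^-$. Moreover, $\dim V^+=3$ and $\dim V^-=2$.
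\item Every $0\neq e\in V$ commutes with a stable quaternion subalgebra $P_e\subseteq B$ on which the involution is symplectic.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from $V=Fv\oplus v^\perp$.

For the second, $\Int(k)$ restricts to an isometry of $V$ whose square is the identity. Choose an orthogonal basis $v_1,\dots,v_5$ of eigenvectors. The Clifford algebra of a nondegenerate form of dimension $4$ is simple of dimension $16$, so $v_1,\dots,v_4$ generate $B$. The product $v_1\cdots v_5$ commutes with each $v_r$, and therefore lies in $F^\times$. It follows that $\dim V^-$ is even. This dimension is not $0$, because $k\notin F$. Suppose that it is $4$, say $V^+=Fv_1$. Then $kv_1$ commutes with each $v_r$, so $k\in Fv_1$. This is impossible since $k$ is skew.

For the third, choose nonzero pairwise orthogonal vectors $e_1,e_2,e_3\in e^\perp$. The elements $e_1e_2$ and $e_1e_3$ are skew and square-central. They anticommute with each other and commute with $e$. We take $P_e=F[e_1e_2,e_1e_3]$.
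\end{proof}

\section{Commutative aspects of chains}\label{comm}

In this section we prove Theorems A and B. No decomposability of $D$ is assumed.

\subsection{Common neighbors}

We first give conditions under which two square-central elements commute with a third one.

\begin{lem}\label{anticomm}
Let $x,y\in D$ be square-central and let $z=xy+yx$.
\begin{enumerate}
\item The element $z$ commutes with $x$ and $y$.
\item If $xy$ has degree at most $4$, then $z$ has degree at most $2$.
\item If $z\in F$ and $y\notin Fx$, then $F[x,y]$ is a quaternion subalgebra.
\end{enumerate}
\end{lem}

\begin{proof}
We have $xz=x^2y+xyx=zx$, and likewise $yz=zy$.

Let $s=xy$. Then $x^{-1}sx=yx=x^2y^2s^{-1}\in F(s)$. Hence $z\in F(s)$, and conjugation by $x$ induces an automorphism of $F(s)$ which fixes $z$. If this automorphism is nontrivial, then $[F(z):F]\leq\frac12[F(s):F]$. If it is trivial, then $x$ and $y$ commute and $z^2=4x^2y^2\in F$. This proves (2).

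Under the hypotheses of (3), the element $y-zx/(2x^2)$ is nonzero, anticommutes with $x$, and has its square in $F$.
\end{proof}

\begin{pro}\label{neighbor}
Let $\sigma$ be an involution on $D$ and let $x,y\in D$ be square-central. Assume one of the following:
\begin{enumerate}
\item[(a)] $\sigma$ is symplectic and $y=\sigma(x)\neq-x$;
\item[(b)] $\sigma$ is symplectic, and $x$ and $y$ are symmetric;
\item[(c)] $\sigma$ is orthogonal, $x$ and $y$ are skew, and $y\notin Fx$.
\end{enumerate}
Then there is a symmetric square-central element $u$ which commutes with $x$ and $y$. If $k$ is a skew square-central element which commutes with $x$ and $y$, then $u$ can be chosen to commute with $k$ as well.
\end{pro}

\begin{proof}
In case (a), the product $xy$ is symmetric for $\sigma$. In cases (b) and (c), the involution $\Int(x)\circ\sigma$ is symplectic, and it sends $xy$ to $x(yx)x^{-1}=xy$. So in every case $xy$ has degree at most $4$. By Lemma \ref{anticomm}, $z=xy+yx$ has degree at most $2$. In every case we also have $\sigma(z)=z$.

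If $z\notin F$, let $u$ be the pure part of $z$. It is symmetric and commutes with $x$ and $y$. Since it lies in $F[x,y]$, it also commutes with $k$.

If $y\in Fx$, then we are in case (a) or (b), and $x$ is symmetric. Indeed, in case (a) the relation $\sigma(x)\in Fx$ forces $\sigma(x)=\pm x$. We take $u=x$.

In the remaining case, $H=F[x,y]$ is a $\sigma$-stable quaternion subalgebra, by Lemma \ref{anticomm}(3). In cases (a) and (b) it contains a nonzero symmetric pure quaternion, namely $x+y$ and $x$ respectively, so $\sigma|_H$ is orthogonal. In case (c) it contains two independent skew elements, so $\sigma|_H$ is symplectic. By Proposition \ref{basic}(4), $\sigma$ is symplectic on $B=C_D(H)$ in all three cases. We can take for $u$ any nonzero vector of the space $V$ in \eqref{V}. If $k$ is given, then $k\in B$, and we take $u$ in the space $V^+$ of Lemma \ref{five}(2).
\end{proof}

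\subsection{Chains of square-central elements}

The case $K=F$ of the next theorem is the first assertion of Theorem A. The other case is needed for Theorem B.

\begin{mythm}\label{elements}
Let $K\subseteq D$ be a subfield with $[K:F]\leq2$, and let $X_K$ be the set of square-central elements of $D$ which lie in $C_D(K)\setminus K$. For any $x,x'\in X_K$ there are $u,u'\in X_K$ such that
\[
xu=ux,\qquad uu'=u'u,\qquad u'x'=x'u'.
\]
\end{mythm}

\begin{proof}
If $x$ and $x'$ commute, take $u=x$ and $u'=x'$. Assume that they do not commute. If $K\neq F$, write $K=F(k)$ with $k$ square-central. If $K=F$, the conditions on $k$ below are to be omitted.

By Theorem \ref{extend}, applied to the field $K(x')$, there is a symplectic involution $\sigma$ on $D$ such that
\begin{equation}\label{choice}
\sigma(x')=x',\qquad \sigma(k)=-k.
\end{equation}
We may assume that $\sigma(x)\neq-x$. Indeed, if $\sigma(x)=-x$, we replace $\sigma$ by $\Int(1+x')\circ\sigma$. This involution is symplectic and satisfies \eqref{choice}. It sends $x$ to $-(1+x')x(1+x')^{-1}$, which differs from $-x$.

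Since $k$ is skew and commutes with $x$, it commutes with $\sigma(x)$. By Proposition \ref{neighbor}(a), there is a symmetric square-central element $u$ which commutes with $x$ and $k$. Now $u$ and $x'$ are both symmetric. By Proposition \ref{neighbor}(b), there is a symmetric square-central element $u'$ which commutes with $u$, $x'$ and $k$. Finally, $u,u'\notin K$, because the only symmetric elements of $K$ are the scalars.
\end{proof}

Next we show that two intermediate terms are necessary. Recall that $F$ is Hilbertian if, for any finite set of irreducible separable polynomials over $F(t_1,\dots,t_n)$, the points of $F^n$ at which all of them specialize to irreducible polynomials are Zariski dense. Every rational function field is Hilbertian (cf.\ \cite[Chapters 12 and 13]{FJ}). Thus the following proposition applies to $D\otimes_FF(t)$ for every $D$.

\begin{pro}\label{sharp}
Suppose that $F$ is Hilbertian and let $x\in D$ be square-central. Then $x$ has a conjugate $x'$ such that no square-central element commutes with both $x$ and $x'$.
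\end{pro}

\begin{proof}
Let $a=x^2$, let $d_1,\dots,d_{64}$ be a basis of $D$, and put
\[
g=\sum_r t_rd_r,\qquad R=F[t_1,\dots,t_{64}][\Nrd(g)^{-1}],\qquad y=gxg^{-1},\qquad z=xy+yx.
\]
Let $F'$ be the fraction field of $R$. Then $D\otimes_FF'$ is a division algebra. The reduced characteristic polynomial of $z$ lies in $R[X]$ and is a power of the minimal polynomial $\mu$ of $z$ over $F'$. As $R$ is integrally closed, $\mu\in R[X]$. If $\mu$ had degree $8$, then $F'(z)$ would be a maximal subfield and would contain $x$ and $y$. We would then have $z=2xy$ and $z^2\in F'$, a contradiction. So $\deg\mu\leq4$.

Let $\Omega$ be a field which contains an algebraic closure of $F$ and has a quartic extension $E=\Omega(\theta)$ whose Galois closure has group $S_4$. The reduced characteristic polynomial of $x$ is $(X^2-a)^4$. We may therefore identify $D\otimes_F\Omega$ with $\End_\Omega(E^2)$ in such a way that $x$ is the first of the two matrices
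\[
\sqrt a\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sqrt a\begin{pmatrix}\theta&1\\1-\theta^2&-\theta\end{pmatrix}.
\]
The second matrix is conjugate to the first, so it is the image of $y$ under some $F$-algebra homomorphism $R\to\Omega$. The image of $z$ is multiplication by $2a\theta$. Hence $\mu$ has degree $4$ and specializes to the minimal polynomial of $2a\theta$ over $\Omega$. That polynomial and its resolvent cubic are irreducible and separable. Since $R$ is integrally closed, the same is true over $F'$ of $\mu$ and its resolvent cubic $\nu$.

Now choose a specialization $R\to F$ under which $\mu$ and $\nu$ remain irreducible, and let $x'\in D$ be the image of $y$. Then $Z=F(xx'+x'x)$ is a quartic extension of $F$ with no quadratic subfield. In particular, $x$ and $x'$ do not commute. The division algebra $F[x,x']$ is thus noncommutative, and it is spanned by $1,x,x',xx'$ over its central subfield $Z$. So it has dimension $16$ over $F$. Its centralizer has dimension $4$ and contains $Z$, and hence equals $Z$. This field contains no square-central element.
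\end{proof}

\subsection{Chains of triquadratic subfields}

We now apply Theorem \ref{elements} twice, first in $D$ and then in the centralizers of quadratic subfields.

\begin{lem}\label{complete}
Every nonempty set of pairwise commuting square-central elements of $D$ is contained in a triquadratic subfield.
\end{lem}

\begin{proof}
Such a set generates a quadratic, biquadratic or triquadratic field. Biquadratic fields are treated in Proposition \ref{rowen}. It remains to embed a quadratic field $F(x)$, with $x$ square-central, in a biquadratic one. Choose $w\neq0$ with $wx=-xw$. Then $x'=(1+w)x(1+w)^{-1}$ is square-central and does not lie in $Fx$. In a chain $x,u,u',x'$ given by Theorem \ref{elements}, the first term outside $Fx$ commutes with $x$.
\end{proof}

\begin{mydef}
Two triquadratic subfields of $D$ are \emph{adjacent} if they contain a common biquadratic subfield.
\end{mydef}

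\begin{mythm}\label{fields}
Any two triquadratic subfields $L,L'$ of $D$ are joined by at most $16$ steps between adjacent triquadratic subfields. If $L\cap L'\neq F$, then $4$ steps suffice.
\end{mythm}

\begin{proof}
Suppose first that $L\cap L'\neq F$, and choose a quadratic subfield $K\subseteq L\cap L'$. Take square-central elements $y_0\in L\setminus K$ and $y_3\in L'\setminus K$. Theorem \ref{elements} gives $y_1,y_2\in X_K$ such that $y_{r-1}$ commutes with $y_r$ for $r=1,2,3$. By Lemma \ref{complete}, there are triquadratic subfields $M_r\supseteq K(y_{r-1},y_r)$. Put $M_0=L$ and $M_4=L'$. For $0\leq r\leq3$, both $M_r$ and $M_{r+1}$ contain the biquadratic field $K(y_r)$. This proves the second assertion.

In general, take square-central elements $x_0\in L$ and $x_3\in L'$, and join them by a commuting chain $x_0,x_1,x_2,x_3$. Choose triquadratic subfields $N_r\supseteq F(x_{r-1},x_r)$ for $r=1,2,3$, and put $N_0=L$ and $N_4=L'$. For $0\leq r\leq 3$, both $N_r$ and $N_{r+1}$ contain $x_r$, so they are joined by at most $4$ steps.
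\end{proof}

Theorem B follows after deleting repeated terms. Every splitting field of $D$ of degree $8$ embeds in $D$, and every maximal subfield splits $D$. So we also obtain the following.

\begin{cor}\label{splitting}
Up to isomorphism, any two triquadratic splitting fields of $D$ are joined through triquadratic splitting fields by at most $16$ steps of the form
\[
F(\sqrt a,\sqrt b,\sqrt c)\ \longmapsto\ F(\sqrt a,\sqrt b,\sqrt{c'}),\qquad a,b,c,c'\in F^\times.
\]
\end{cor}

\section{Noncommutative aspects of chains}\label{noncomm}

Throughout this section, $\sigma$ is a fixed involution on $D$. It is convenient to connect single quaternion factors first, and to return to decompositions at the end.

\begin{mydef}
A \emph{factor} is a $\sigma$-stable quaternion subalgebra of $D$. We join two factors by an edge if they commute, and we write $d$ for the distance in the resulting graph. A factor $Q$ is \emph{cosymplectic} if $\sigma$ is symplectic on $C_D(Q)$.
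\end{mydef}

By Proposition \ref{basic}, a factor is cosymplectic exactly when it has the form $F[i,j]$, where $i$ and $j$ are anticommuting square-central elements which are
\[
\text{symmetric if $\sigma$ is symplectic,}\qquad\text{skew if $\sigma$ is orthogonal.}
\]
We call such a pair $(i,j)$ \emph{standard}. Whenever a standard pair $(i,j)$ is given, we put
\[
Q=F[i,j],\qquad a=i^2,\qquad b=j^2,\qquad B=C_D(Q).
\]
Thus $D=Q\otimes_FB$. We let $V\subseteq B$ be the space \eqref{V}, and we let $P_e\subseteq B$ be as in Lemma \ref{five}(3).

\subsection{Symplectic involutions}

In this subsection $\sigma$ is symplectic. We start with two factors which share a generator.

\begin{lem}\label{share}
If $(i,j)$ and $(i,j')$ are standard pairs, then $d(F[i,j],F[i,j'])\leq4$.
\end{lem}

\begin{proof}
The elements which anticommute with $i$ form the space $jB\oplus ijB$, and $ij$ is skew. The symmetric ones are therefore the elements $p=js+ijk$ with $s\in\Sym(B)$ and $k\in\Skew(B)$. If $p'=js'+ijk'$ is a second such element, then
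\begin{equation}\label{jordan}
pp'+p'p=b\bigl(ss'+s's-a(kk'+k'k)+i(ks'-s'k+k's-sk')\bigr).
\end{equation}
Write $j'=js+ijk$. Since $j'^2\in F$, formula \eqref{jordan} gives
\[
ks=sk,\qquad s^2-ak^2\in F,\qquad jj'+j'j=2bs.
\]

Suppose first that $jj'+j'j\in F$. Then $s\in F$, so $k$ is zero or square-central. By Lemma \ref{five}(2), $k$ commutes with two nonzero orthogonal vectors of $V$. These generate a factor which commutes with $i$, $j$ and $j'$. We have shown that, for any two standard pairs with the same first entry,
\begin{equation}\label{two}
jj'+j'j\in F\quad\Longrightarrow\quad d(F[i,j],F[i,j'])\leq2.
\end{equation}

Now suppose that $s=\lambda+v$ with $\lambda\in F$ and $0\neq v\in V$. Fix a nonzero vector $e\in v^\perp$. For $f$ in the $3$-dimensional space $\{v,e\}^\perp$, the element $ef$ is skew and commutes with $v$. So $kef+efk$ is symmetric and commutes with $v$. By Lemma \ref{five}(1), it lies in $F+Fv$. Since it depends linearly on $f$, we can choose $f\neq0$ with $kef+efk\in F$.

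Put $j''=ijef$. Then $(i,j'')$ is a standard pair, and \eqref{jordan} gives
\[
jj''+j''j=0,\qquad j'j''+j''j'=-ab(kef+efk)\in F.
\]
The lemma follows from two applications of \eqref{two}.
\end{proof}

The next lemma moves a given symmetric element into a factor. Decompositions along symmetric subfields are studied in \cite{BGT2}; what we need in addition is a bound on the distance.

\begin{lem}\label{move}
Let $(i,j)$ be a standard pair, and let $y$ be a symmetric square-central element which commutes with $i$. Then there is a standard pair $(y,y')$ such that $d(Q,F[y,y'])\leq3$.
\end{lem}

\begin{proof}
If $y\in Fi$, take $y'=j$. Otherwise both $y$ and $iy$ are square-central, so $\Trd(y)=\Trd(iy)=0$. As $y\in\Sym(B)\oplus i\Sym(B)$, it follows that $y=v_1+iv_2$ with $v_1,v_2\in V$. The equation
\[
y^2=v_1^2+av_2^2+i(v_1v_2+v_2v_1)
\]
shows that $v_1$ and $v_2$ are orthogonal. Put $f=v_1$ if $v_1\neq0$, and otherwise let $f$ be any nonzero vector of $v_2^\perp$. In both cases $f$ commutes with $v_1$ and anticommutes with $v_2$. Let $e\in V$ be a nonzero vector orthogonal to $f$ and $v_2$. It is then orthogonal to $v_1$ as well.

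The pairs $(i,jf)$ and $(y,ie)$ are standard, and each of $i$ and $jf$ commutes with each of $y$ and $ie$. Moreover, $P_f$ commutes with $i$, $j$ and $f$. Hence
\[
Q,\quad P_f,\quad F[i,jf],\quad F[y,ie]
\]
is a path of length $3$.
\end{proof}

\begin{pro}\label{symp}
If $\sigma$ is symplectic, then any two cosymplectic factors have distance at most $10$.
\end{pro}

\begin{proof}
Let $(i,j)$ and $(i',j')$ be standard pairs. By Proposition \ref{neighbor}(b), some symmetric square-central element $y$ commutes with $i$ and $i'$. Lemma \ref{move} gives standard pairs $(y,y')$ and $(y,y'')$ whose factors lie within distance $3$ of $F[i,j]$ and $F[i',j']$ respectively. By Lemma \ref{share}, these two factors have distance at most $4$.
\end{proof}

\subsection{Orthogonal involutions}

In this subsection $\sigma$ is orthogonal, so that standard pairs consist of skew elements. Here we move the factors into the centralizer of a symmetric element.

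\begin{lem}\label{omove}
Let $(i,j)$ be a standard pair, and let $y$ be a symmetric square-central element which commutes with $i$. Then $y$ commutes with a cosymplectic factor $Q'$ such that $d(Q,Q')\leq2$.
\end{lem}

\begin{proof}
Since $y\in B\oplus iB$ is symmetric and $\Trd(y)=0$, we have $y=v+ik$ with $v\in V$ and $k\in\Skew(B)$. From
\[
y^2=v^2+ak^2+i(vk+kv)
\]
we see that $k^2\in F$ and $vk=-kv$. If $k=0$, take $Q'=Q$. Assume that $k\neq0$.

If $v=0$, use Lemma \ref{five}(2) to choose a nonzero vector $e\in V$ which anticommutes with $k$, and put $j'=je$. Then $j'$ commutes with $y=ik$, and $j'^2=be^2$.

If $v\neq0$, put $e=v^{-1}k$. This element is symmetric and anticommutes with $v$, so it belongs to $V$. We have $y=v(1+ie)$. Put $j'=j(1+ie)$. Then
\[
yj'=vj(1-ae^2)=j'y,\qquad j'^2=b(1-ae^2).
\]

In both cases $j'$ is nonzero, is skew, has its square in $F$, and anticommutes with $i$. So $Q'=F[i,j']$ is a cosymplectic factor which commutes with $y$. The factor $P_e$ commutes with $i$, $j$ and $e$, and hence with both $Q$ and $Q'$.
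\end{proof}

\begin{lem}\label{oshare}
If two cosymplectic factors $Q$ and $Q'$ commute with the same symmetric square-central element $y$, then $d(Q,Q')\leq2$.
\end{lem}

\begin{proof}
With $B=C_D(Q)$ as before, we have $y\in V$. Put $P=P_y$ and $K=F(y)$. A comparison of dimensions gives
\[
C_D(y)=Q\otimes_FP\otimes_FK.
\]
Let $Q_0$, $Q'_0$ and $P_0$ denote the spaces of pure quaternions. Since $\sigma$ is symplectic on $Q$ and $P$ and is trivial on $K$, the skew elements of $C_D(y)$ form the space $Q_0K\oplus P_0K$. For $q\in Q_0K$ and $p\in P_0K$, we have $q^2,p^2\in K$. So $(q+p)^2=q^2+p^2+2qp$ lies in $K$ only if $q=0$ or $p=0$.

It follows that the vector space $Q_0'$ is contained in $Q_0K\cup P_0K$, and therefore in one of these two subspaces. In the first case $P$ commutes with both $Q$ and $Q'$. In the second case $Q'$ commutes with $Q$.
\end{proof}

\begin{pro}\label{orth}
If $\sigma$ is orthogonal, then any two cosymplectic factors have distance at most $6$.
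\end{pro}

\begin{proof}
Let $(i,j)$ and $(i',j')$ be standard pairs. There is a symmetric square-central element $y$ which commutes with $i$ and $i'$. Indeed, if $i'\notin Fi$ this is Proposition \ref{neighbor}(c), and if $i'\in Fi$ we can take any nonzero $y\in V$. Apply Lemma \ref{omove} to both pairs, and then Lemma \ref{oshare} to the two resulting factors.
\end{proof}

\subsection{From paths of factors to chains of decompositions}

We can now prove Theorem C.

\begin{mythm}\label{decomp}
Let $\mathcal D$ and $\mathcal D'$ be decompositions of $(D,\sigma)$. Then there are decompositions
\[
\mathcal D=\mathcal D_0,\ \mathcal D_1,\ \dots,\ \mathcal D_n=\mathcal D'
\]
such that $\mathcal D_{r-1}$ and $\mathcal D_r$ have a common member for each $r$. One can take $n\leq13$ if $\sigma$ is symplectic, and $n\leq9$ if $\sigma$ is orthogonal.
\end{mythm}

\begin{proof}
We claim that every decomposition $\{Q_1,Q_2,Q_3\}$ has a member within distance $1$ of a cosymplectic factor. If no $Q_r$ is cosymplectic, then each restriction $\sigma|_{Q_r}$ has the same type as $\sigma$. Write $Q_r=F[i_r,j_r]$ with anticommuting square-central generators which are skew if $\sigma$ is symplectic, and symmetric if $\sigma$ is orthogonal. In these two cases, respectively,
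\[
(i_1i_2,\ j_1i_2)\qquad\text{and}\qquad(i_1j_1,\ i_1i_2j_2)
\]
is a standard pair. Its factor commutes with $Q_3$, which proves the claim.

By Propositions \ref{symp} and \ref{orth}, there is thus a path $H_0,H_1,\dots,H_m$ of factors with $H_0\in\mathcal D$ and $H_m\in\mathcal D'$. Here $m\leq12$ in the symplectic case and $m\leq8$ in the orthogonal case. For $1\leq r\leq m$, the product $H_{r-1}H_r$ is a $\sigma$-stable central subalgebra of degree $4$, so its centralizer is a factor. Put
\[
\mathcal D_r=\{H_{r-1},\ H_r,\ C_D(H_{r-1}H_r)\},\qquad \mathcal D_0=\mathcal D,\qquad \mathcal D_{m+1}=\mathcal D'.
\]
For $0\leq r\leq m$, the factor $H_r$ belongs to both $\mathcal D_r$ and $\mathcal D_{r+1}$.
\end{proof}

On passing to isomorphism classes, we obtain a statement of the same shape as Witt's theorem.

\begin{cor}
Let $(Q_r,\sigma_r)$ and $(Q'_r,\sigma'_r)$, for $r=1,2,3$, be quaternion $F$-algebras with involution, and suppose that $Q_1\otimes Q_2\otimes Q_3$ is a division algebra. Then
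\[
\bigotimes_{r=1}^3(Q_r,\sigma_r)\simeq\bigotimes_{r=1}^3(Q'_r,\sigma'_r)
\]
if and only if, up to order and isomorphism, the second triple arises from the first by at most $13$ steps of the following kind: two members are replaced by two quaternion algebras with involution whose tensor product is isomorphic to theirs.
\end{cor}

\appendix
\section{From biquadratic to triquadratic subfields}

The following proposition is essentially the last step in the proof of Rowen's theorem (cf.\ \cite{Rowen}, \cite{BGT1}). We include a proof because we need it for an arbitrary biquadratic subfield.

\begin{pro}\label{rowen}
Every biquadratic subfield $L$ of $D$ is contained in a triquadratic subfield.
\end{pro}

\begin{proof}
Write $L=F(x_1,x_2)$ with $x_1,x_2$ square-central. By Theorem \ref{extend}, there is a symplectic involution $\sigma$ on $D$ which is the identity on $L$. The centralizer $C=C_D(L)$ is a $\sigma$-stable quaternion algebra over $L$. A symmetric element of $C\setminus L$ would generate, together with $L$, a separable extension of $F$ of degree $8$ consisting of symmetric elements. A primitive element of this extension would contradict Proposition \ref{basic}(2). Hence $\Sym(C)=L$.

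Let $D_1$ be the space of elements which anticommute with $x_1$ and commute with $x_2$. It is $\sigma$-stable and has dimension $16$ over $F$. Multiplication by $x_1$ exchanges its symmetric and skew parts. So its symmetric part $W_1$ has dimension $8$ over $F$, and is a vector space of dimension $4$ over $K=F(x_2)$. Define $W_2$ in the same way with the indices exchanged. For $w\in W_1\cup W_2$ we have $w^2\in\Sym(C)=L$.

Fix $0\neq w_2\in W_2$, and consider the nonzero additive map
\[
\varphi:W_1\longrightarrow W_1,\qquad w\mapsto w_2ww_2.
\]
An additive map which preserves every line of a $K$-vector space of dimension at least $2$ is multiplication by a scalar. But $\varphi(x_2w)=-x_2\varphi(w)$. So there is $w_1\in W_1$ with $\varphi(w_1)\notin Kw_1$.

Put $c=w_1\varphi(w_1)=(w_1w_2)^2\in C$. If $c$ belonged to $L$, then $\varphi(w_1)$ would be a symmetric element of $w_1^{-1}L=Lw_1$, and hence would lie in $Kw_1$. Thus $c\notin L$, and $y=c-\sigma(c)$ is a nonzero skew element of $C$. In particular, $y\notin L$ and $y^2\in\Sym(C)=L$. We have
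\[
w_1^{-1}cw_1=w_2cw_2^{-1}=(w_2w_1)^2=\sigma(c).
\]
Since $w_1^2$ and $w_2^2$ centralize $C$, conjugation by either $w_1$ or $w_2$ exchanges $c$ and $\sigma(c)$. It therefore fixes $y^2$. These two conjugations generate the Galois group of $L/F$, so $y^2\in F$. Hence $L(y)$ is triquadratic.
\end{proof}

\end{document}
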